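\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate, fullpage}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\ee}{\mathrm e}
\newcommand{\hst}{h_{\mathrm{st}}}
\newcommand{\adeg}{\widehat{\deg}\,}
\DeclareMathOperator{\Tam}{Tam}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
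\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\length}{length}

\title[Tamagawa numbers and Faltings heights]{Tamagawa numbers and Faltings heights of abelian varieties of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an abelian variety of dimension $g$ over a number field $K$ of degree $d$. Let $\Tam(A/K)$ be the product of its Tamagawa numbers. Let $h$ be its Faltings height, normalized to be nonnegative, and let $\eta=\max(3,h/g)$. We prove that $\log\Tam(A/K)\le 52\,gd\,\eta/\log\eta+121\,dg^3$. For tamely ramified abelian varieties, and for all Jacobians, we obtain such a bound without the second term. As a corollary, the Tamagawa product is negligible compared with the height, as expected in Hindry's analogue of the Brauer--Siegel theorem, and this holds uniformly in the field and in families of growing dimension. For every $K$ and $g$, the maximal order of $\log \Tam(A/K)$ is $dh/\log h$ times a constant between $3\log 3$ and $2\pi$.
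\end{abstract}

\maketitle

\section{Introduction}
\subsection{}
Let $K$ be a number field of degree $d$. Let $A$ be an abelian variety of dimension $g\ge1$ over $K$, and let $\cA$ be its N\'eron model. For a finite place $v$ with residue field $k_v$, let $\Phi_v$ be the group scheme of connected components of $\cA_{k_v}$. The Tamagawa product of $A$ is
\[ \Tam(A/K)=\prod_v |\Phi_v(k_v)| . \]
It is the contribution of the places of bad reduction to the Birch and Swinnerton-Dyer formula.

A second measure of the complexity of $A$ is its Faltings height. Let $\omega_{\cA}$ be the module of invariant $g$-forms on $\cA$, with the metric $\|\alpha\|^2=2^{-g}\,|\int_{A(\CC)}\alpha\wedge\overline\alpha|$ at each complex embedding of $K$. We put
\[ h(A/K)=\frac1d\,\adeg\omega_{\cA}+g\log(\pi\sqrt2), \qquad H(A/K)=\exp\big(d\,h(A/K)\big). \]
With this additive constant, Bost's lower bound for the height reads $h(A/K)\ge0$.

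Hindry \cite{Hin} proposed an analogue of the Brauer--Siegel theorem for abelian varieties, in which $H(A/K)$ takes the place of the discriminant. It rests on the expectation that
\begin{equation}\label{negligible}
\log\Tam(A/K)=o\big(\log H(A/K)\big).
\end{equation}
For elliptic curves, \eqref{negligible} follows by comparing the Tamagawa product with the number of divisors of the minimal discriminant \cite{dW,Hin}. Hindry and Pacheco \cite{HP} proved the function field analogue in fixed dimension, under a hypothesis restricting wild ramification. Over number fields, lower bounds for the height in terms of bad reduction were given by Pazuki \cite{Paz}, by Wagener \cite{Wag}, and by de Jong and Shokrieh \cite{dJS}. When $K$ and $g$ are fixed, the qualitative statement \eqref{negligible} can be extracted from bounds of this kind by passing to a field of semistable reduction, and we do not claim it as new. That passage loses a factor depending on the degree of the extension, which can be superexponential in $g$.

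The classical Brauer--Siegel theorem allows the degree to grow, provided that the root discriminant tends to infinity. The corresponding condition here is $h(A/K)/g\to\infty$. Families of growing dimension have been studied over function fields by Ulmer \cite{Ulm}, who needed separate estimates for their Tamagawa numbers. We know of no general estimate of this type over number fields. Our main result provides one, with absolute constants and with the correct order of growth.

\begin{thm}\label{main}
Let $K$ be a number field of degree $d$. Let $A$ be an abelian variety of dimension $g\ge1$ over $K$. Let $\eta=\max(3,h(A/K)/g)$.
\begin{enumerate}[\upshape (a)]
\item We have
\[ \log\Tam(A/K)\le 52\,gd\,\frac{\eta}{\log\eta}+121\,dg^3 . \]
\item If at every finite place $A$ becomes semistable over a tamely ramified extension, then the term $121\,dg^3$ can be omitted.
\item If $A$ is the Jacobian of a smooth, projective, geometrically connected curve over $K$ of genus $g\ge2$, with arbitrary reduction, then
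\[ \log\Tam(A/K)\le 72\,gd\,\frac{\eta}{\log\eta}. \]
\end{enumerate}
\end{thm}

The main term is optimal in each of $g$, $d$ and $\eta$. In fact, we determine the maximal order of the Tamagawa product to within a factor smaller than $2$ in the exponent, for every field and every dimension.

\begin{thm}\label{sharp}
Fix a number field $K$ of degree $d$ and an integer $g\ge1$. As $A$ ranges over the abelian varieties of dimension $g$ over $K$, and $h=h(A/K)$,
\[ 3\log 3\ \le\ \limsup_{h\to\infty}\ \frac{\log\Tam(A/K)}{dh/\log h}\ \le\ 2\pi . \]
\end{thm}

We bound the height from below by a sum of nonnegative local terms, and compare each component group with its own local term. The local term has two parts. One is the base change conductor, which measures the failure of semistability. The other is the second moment of a period lattice, which enters the height through a formula of de Jong and Shokrieh. The main point is that, at a tame place, these two quantities control the component group with no loss depending on the dimension or on the degree of the semistabilizing extension.

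In Section~\ref{construct} we construct the local terms, and in Section~\ref{decomposition} we relate them to the height. Section~\ref{summation} explains which kind of local bound is needed. We prove this bound at tame places in Section~\ref{tame}, and a weaker one at wild places in Section~\ref{wild}. In Section~\ref{jacobians} we treat Jacobians, using the Artin conductor of the minimal regular model as the local term. The two theorems are proved in Section~\ref{comparison}, where we also deduce a uniform version of \eqref{negligible} (Corollary~\ref{epsilon}).

Two questions are left open. We have not been able to remove the term $121\,dg^3$ for wildly ramified abelian varieties that are not Jacobians, and we do not determine the exact value of the limit superior in Theorem~\ref{sharp}.

\subsection{Notation}
Logarithms are natural and $\ee=\exp(1)$. For a finite place $v$ of $K$ above a prime $p$, let $q_v=|k_v|$ and $d_v=[K_v:\Q_p]$. The dual of an abelian variety $A$ is denoted $A^\vee$. If $A$ is defined over a complete discretely valued field with algebraically closed residue field, then $\Phi(A)$ is the component group of its N\'eron model. For an algebraic group $S$, we write $S^0$ for the identity component and $\pi_0(S)$ for $S/S^0$.

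A \emph{lattice} is a free abelian group $Y$ of finite rank with a positive definite symmetric $\Q$-valued pairing. Its Gram determinant is denoted $\det Y$, and equals $1$ if $Y=0$. An expression of the form $(x/r)^r$ is taken to be $1$ when $r=0$.

\section{Construction of the local terms}\label{construct}

\subsection{Uniformization}\label{unif}
Let $v$ be a finite place of $K$ of residue characteristic $p$. Let $F$ be the completion of the maximal unramified extension of $K_v$. Its residue field $k$ is algebraically closed. We normalize the valuation on $\overline F$ by $\ord(F^\times)=\Z$.

Let $A$ be an abelian variety over $F$. Let $L/F$ be the smallest extension over which $A$ is semistable. It is finite and Galois. Put $G=\Gal(L/F)$ and $n=|G|$. We call $A$ \emph{tame} if $p\nmid n$, and \emph{wild} otherwise. Let $\cA_F$ and $\cA_L$ be the N\'eron models over $\OO_F$ and $\OO_L$. The identity component $S$ of the special fiber of $\cA_L$ is an extension
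\[ 0\to T\to S\to B\to0 \]
of an abelian variety by a torus. Let $X$ be the character group of $T$. The group $G$ acts on $S$, $T$ and $B$ by automorphisms of algebraic groups over $k$.

We recall Raynaud's uniformization; see \cite[Chapters II and III]{FC} and \cite{BX}. The sequence above is the special fiber of an extension $0\to\cT\to\cE\to\cB\to0$ of an abelian scheme by a split torus over $\OO_L$. There is a free abelian subgroup $Y\subset\cE(L)$, of the same rank as $X$, with
\[ A(L)=\cE(L)/Y . \]
We have $\cE(L)=\cT(L)\,\cE(\OO_L)$. There is a homomorphism
\[ \val\colon\cE(L)\to\Hom(X,\R) \]
with kernel $\cE(\OO_L)$, such that $\val(z)(\chi)=\ord\chi(z)$ for $z\in\cT(L)$. The specialization map $A(L)\to\Phi(A_L)$ is induced by $\val$, through an isomorphism
\[ \Phi(A_L)\cong\Hom(X,\tfrac1n\Z)/\val(Y). \]
These constructions are functorial, so $G$ acts on all these groups and the maps are equivariant.

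A principal polarization of $A$ over $F$ gives an equivariant isomorphism $\lambda\colon Y\to X$. The pairing $\langle y,y'\rangle=\val(y)(\lambda y')$ then makes $Y$ a lattice on which $G$ acts by isometries. The monodromy pairing of $A_L$ is $n\langle\ ,\ \rangle$, and
\begin{equation}\label{stablephi}
|\Phi(A_L)|=n^{\rank Y}\det Y .
\end{equation}

\subsection{Second moments}
The \emph{second moment} of a lattice $Y$ is
\[ I(Y)=\int_{Y_\R/Y}\dist(x,Y)^2\,dx , \]
where $dx$ is the Haar probability measure. Part (a) of the next lemma is a classical bound in the theory of lattice quantizers \cite[Chapter 2]{CS}.

\begin{lemma}\label{moment}
Let $Y$ be a lattice.
\begin{enumerate}[\upshape (a)]
\item If $Y$ has rank $r$, then $\det Y\le(2\pi\ee\, I(Y)/r)^r$.
\item Let $Y'$ be the orthogonal projection of $Y$ to a subspace spanned by vectors of $Y$. Then $Y'$ is a lattice and $I(Y')\le I(Y)$.
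\end{enumerate}
\end{lemma}
\begin{proof} \hfill
\begin{enumerate}[\upshape (a)]
\item Assume $r\ge1$. The Voronoi cell $V$ of the origin has volume $(\det Y)^{1/2}$, and $I(Y)$ is the mean value of $\|x\|^2$ on $V$. For $s>0$, Jensen's inequality gives
\[ (\det Y)^{1/2}\exp(-sI(Y))\le\int_V\exp(-s\|x\|^2)\le(\pi/s)^{r/2}, \]
where the integral is taken against Lebesgue measure. Take $s=r/(2I(Y))$.
\item The projection is defined over $\Q$, so $Y'$ is a lattice. The induced surjection $Y_\R/Y\to Y'_\R/Y'$ preserves the Haar probability measure and does not increase distances. \qedhere
\end{enumerate}
\end{proof}

\subsection{The local terms}
Now let $A$ be an abelian variety over $K$. We call $v$ tame or wild according to the type of $A_F$. By Zarhin's trick \cite{Zar}, the abelian variety
\[ Z=(A\times A^\vee)^4 \]
has a principal polarization over $K$. Fix one. Since $Z$ is isogenous to $A^8$, the extension $L/F$ is the same for $Z$ as for $A$. B\'egueri \cite{Beg} proved that, in mixed characteristic with algebraically closed residue field, the component groups of dual abelian varieties are dual. Hence
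\begin{equation}\label{eight}
|\Phi(Z_F)|=|\Phi(A_F)|^8,\qquad |\Phi(Z_L)|=|\Phi(A_L)|^8 .
\end{equation}

\begin{defn}
Let $Y_v$ be the lattice attached to $Z_F$ in \S\ref{unif}. The \emph{local terms} of $A$ at $v$ are
\[ \mu_v=\tfrac18 I(Y_v),\qquad c_v=\tfrac1n\length_{\OO_L}\big(\Lie\cA_L/(\Lie\cA_F\otimes\OO_L)\big). \]
\end{defn}

The number $c_v$ is the base change conductor. Both terms are nonnegative, and both vanish at places of good reduction.

\section{A decomposition of the Faltings height}\label{decomposition}

Let $\hst(A)=h(A_{K'}/K')$, where $K'$ is any finite extension of $K$ over which $A$ is semistable. This stable height is additive on products, and $\hst(A^\vee)=\hst(A)$ by \cite{Ray}. Therefore $\hst(Z)=8\hst(A)$.

We use a theorem of de Jong and Shokrieh \cite[Theorem A]{dJS}, which extends work of Autissier \cite{Aut}. Let $Z$ be a principally polarized semistable abelian variety over a number field $K'$. For a finite place $w$ of $K'$, let $I_w$ be the second moment of the period lattice at $w$ with its monodromy pairing. For example, a Tate curve with parameter $q$ has $I_w=\ord_w(q)/12$. Their theorem expresses $\hst(Z)$ as the sum of $[K':\Q]^{-1}\sum_wI_w\log q_w$, a positive multiple of the N\'eron--Tate height of a symmetric theta divisor, and nonnegative archimedean terms. In particular,
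\begin{equation}\label{djs}
\sum_wI_w\log q_w\le[K':\Q]\,\hst(Z).
\end{equation}

\begin{lemma}\label{height}
For every abelian variety $A$ over $K$,
\[ \sum_v(c_v+\mu_v)\log q_v\le d\,h(A/K). \]
\end{lemma}
\begin{proof}
Choose $K'/K$ over which $A$ is semistable. If $w$ lies above $v$ with ramification index $e(w/v)$, then $I_w=e(w/v)I(Y_v)$. Moreover $\sum_{w\mid v}e(w/v)\log q_w=[K':K]\log q_v$. So \eqref{djs} becomes
\[ \sum_v\mu_v\log q_v\le d\,\hst(A). \]
The module of invariant $g$-forms on the N\'eron model of $A_{K'}$ is contained in $\omega_{\cA}\otimes\OO_{K'}$, with colength $e(w/v)c_v$ at $w$. The metrics agree. Hence
\[ \sum_vc_v\log q_v=d\,\big(h(A/K)-\hst(A)\big). \]
Add the two relations.
\end{proof}

\section{From local bounds to a global bound}\label{summation}

A local bound must be linear in the local term to be useful at the many places of large norm. It must also be much smaller than linear when the local term is large, to be useful at the few places of small norm. The following definition records both properties.

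\begin{defn}
A number $N\ge1$ is \emph{$(r,s)$-bounded} if $N\le x_1\cdots x_j$ for some $0\le j\le r$ and some positive real numbers $x_1,\dots,x_j$ whose sum is at most $s$.
\end{defn}

\begin{lemma}\label{sum}
For each finite place $v$ of $K$, let $N_v$ be an $(r,s_v)$-bounded number, where $s_v=0$ for almost all $v$. Suppose that $y>1$ and $\sum_vs_v\log q_v\le rdy$. Then
\[ \sum_v\log N_v\le3\,rd\,\frac{y}{\log y}. \]
As $y\to\infty$, the constant $3$ can be replaced by $1/\ee+o(1)$, where $o(1)$ depends only on $y$.
\end{lemma}
\begin{proof}
Let $z>1$. If $q_v>z$, the inequality $\log x\le x/\ee$ gives
\[ \log N_v\le \frac{s_v}{\ee}\le\frac{s_v\log q_v}{\ee\log z}. \]
If $q_v\le z$, the inequality $\log x\le\log z+x/z$ gives
\[ \log N_v\le r\log z+\frac{s_v\log q_v}{z\log2}. \]
There are at most $dz$ places of the second kind. Therefore
\[ \sum_v\log N_v\le rd\left(\frac{y}{\ee\log z}+z\log z+\frac{y}{z\log2}\right). \]
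For $z=\sqrt y$, the expression in parentheses is $y/\log y$ times
\[ \frac2\ee+\frac{(\log y)^2}{2\sqrt y}+\frac{\log y}{\sqrt y\,\log2}\le\frac2\ee+\frac8{\ee^2}+\frac2{\ee\log2}<3 . \]
For the last assertion, take $z=y/(\log y)^3$.
\end{proof}

\section{Component groups at tame places}\label{tame}

In this section we bound $|\Phi(A_F)|$ in terms of $c_v$ and $\mu_v$ when $v$ is tame (Theorem~\ref{localtame}). Splitting a component group according to the toric and abelian parts of the reduction is an idea of Lorenzini \cite{Lor}, which Bosch and Xarles \cite{BX} developed using uniformization. We need a version in which no power of $n$ appears.

Let $A$ be a tame abelian variety of dimension $g$ over $F$, and keep the notation of \S\ref{unif}. The group $G$ is cyclic. Let $\sigma$ be a generator. Since $p\nmid n$, the fixed subgroups $T^G$, $S^G$ and $B^G$ are smooth, and their Lie algebras are the $G$-invariants in the Lie algebras of $T$, $S$ and $B$.

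\begin{defn}
Let $t=\rank X^G$. Write the characteristic polynomial of $\sigma$ on $X$ as $(x-1)^tP_T(x)$. Let $P_B$ be the characteristic polynomial of $\sigma$ on the abelian variety $B'=B/(B^G)^0$. Put
\[ P=P_T^2P_B,\qquad u=\deg P_T+\dim B' . \]
\end{defn}

The element $\sigma$ has no nonzero fixed vector on $\Lie B'$, so $\sigma-1$ is an isogeny of $B'$, of degree $P_B(1)$. It follows that $P\in\Z[x]$ is monic of degree $2u$, and that its roots are $n$-th roots of unity different from $1$. Clearly $u+t\le g$. An isogeny over $F$ induces equivariant isogenies on $T$ and $B$, so $P$, $u$ and $t$ are isogeny invariants.

\begin{lemma}\label{conductor}
Let $c$ be the base change conductor of $A$. Then $P(1)\le(4\pi c/u)^u$.
\end{lemma}
\begin{proof}
The first step is Edixhoven's computation of the jumps \cite{Edi}. Choose a uniformizer $\varpi$ of $L$ with $\sigma\varpi=\zeta\varpi$, where $\zeta\in\OO_F$ is a primitive $n$-th root of unity. Let $M=\Lie\cA_L$. Lifting eigenvectors from $M\otimes k=\Lie S$, we find an $\OO_L$-basis $m_1,\dots,m_g$ of $M$ with $\sigma m_i=\zeta^{-a_i}m_i$ and $0\le a_i<n$. Then
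\[ \Lie\cA_F\subset M^G=\bigoplus_i\OO_F\,\varpi^{a_i}m_i , \]
so $c\ge\sum_ia_i/n$. Exactly $u$ of the $a_i$ are nonzero, say $a_1,\dots,a_u$.

The characteristic polynomial of $\sigma$ on $\Lie T=\Hom(X,k)$ is the reduction of $(x-1)^tP_T$. Its characteristic polynomial on $\Lie B'$ divides the reduction of $P_B$. Indeed, $P_B$ is the characteristic polynomial on the Dieudonn\'e module of $B'$, whose reduction modulo $p$ is $H^1_{\mathrm{dR}}(B')$ and contains the dual of $\Lie B'$.

Let $\xi=\exp(2\pi\sqrt{-1}/n)$. The ring homomorphism $\Z[\xi]\to k$ that sends $\xi$ to the residue of $\zeta^{-1}$ is injective on $n$-th roots of unity. By the previous paragraph, $\xi^{a_1},\dots,\xi^{a_u}$ account for $u$ of the $2u$ complex roots of $P$, counted with multiplicity. Each of the other roots is within distance $2$ of $1$, and $|1-\xi^{a}|\le2\pi a/n$. The inequality of arithmetic and geometric means now gives
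\[ P(1)\le2^u\prod_{i=1}^u\frac{2\pi a_i}{n}\le\left(\frac{4\pi c}{u}\right)^u . \qedhere \]
\end{proof}

In the next three lemmas we assume that $A$ is principally polarized over $F$. Let $Y'$ be the orthogonal projection of $Y$ to $Y^G\otimes\R$. It is a lattice of rank $t$ containing $Y^G$. Let $Q$ be the cokernel of $S^G(k)\to B^G(k)$.

\begin{lemma}\label{lattice}
We have $|H^1(G,Y)|\cdot[Y':Y^G]=P_T(1)$ and $|\pi_0(T^G)|=|H^1(G,Y)|$.
\end{lemma}
\begin{proof}
Let $Y_1$ be the kernel of $Y\to Y'$. It is also the kernel of $\sum_{\gamma\in G}\gamma$, so
\[ H^1(G,Y)\cong Y_1/(\sigma-1)Y . \]
The projection and the map $\sigma-1$ induce isomorphisms
\[ Y'/Y^G\cong Y/(Y^G+Y_1)\cong(\sigma-1)Y/(\sigma-1)Y_1 . \]
Since $[Y_1:(\sigma-1)Y_1]=P_T(1)$, the first equality follows. The character group of $T^G$ is $X/(\sigma-1)X\cong Y/(\sigma-1)Y$. Its torsion subgroup is $Y_1/(\sigma-1)Y$, which has order prime to $p$. This gives the second equality.
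\end{proof}

\begin{lemma}\label{kernel}
Let $\Psi$ be the kernel of $\Phi(A)\to\Phi(A_L)$. Then $Q$ is finite and
\[ |\Psi|\cdot|Q|\le|H^1(G,Y)|\cdot P_B(1). \]
\end{lemma}
\begin{proof}
Because $L/F$ is tame, the natural map from the special fiber of $\cA_F$ to the $G$-fixed subgroup of the special fiber of $\cA_L$ is surjective with connected kernel \cite[Theorem 4.2 and \S5]{Edi}. Hence $\Psi\cong\pi_0(S^G)$.

The map $(S^G)^0\to(B^G)^0$ is surjective, as it is surjective on Lie algebras. So the sequence
\[ \pi_0(T^G)\to\pi_0(S^G)\to\pi_0(B^G)\to Q\to0 \]
is exact, and $|\Psi|\cdot|Q|\le|\pi_0(T^G)|\cdot|\pi_0(B^G)|$. The group $\pi_0(B^G)$ embeds in the kernel of $\sigma-1$ on $B'$, so its order is at most $P_B(1)$. Now apply Lemma~\ref{lattice}.
\end{proof}

\begin{lemma}\label{image}
The image of $\Phi(A)\to\Phi(A_L)$ has order at most $|H^1(G,Y)|\cdot|Q|\cdot\det Y^G$.
\end{lemma}
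\begin{proof}
Restriction identifies $\Hom(X,\R)^G$ with $\Hom(X^G,\R)$. Give this space the Haar measure for which $\Hom(X^G,\Z)$ has covolume $1$. The subgroup $\val(Y^G)$ has covolume $\det Y^G$. It is contained in the discrete subgroup $V=\val(\cE(L)^G)$.

The group $A(F)$ surjects onto $\Phi(A)$, and the sequence $\cE(L)^G\to A(F)\to H^1(G,Y)$ is exact. So the image in question has order at most $|H^1(G,Y)|\cdot[V:\val(Y^G)]$. It remains to show that $V$ has covolume at least $1/|Q|$.

Consider the composite homomorphism
\[ \rho\colon\cE(L)^G\to\cB(L)^G=\cB(\OO_L)^G\to B^G(k)\to Q . \]
Let $x\in\ker\rho$. Write $x=zx_0$ with $z\in\cT(L)$ and $x_0\in\cE(\OO_L)$. We are free to move a factor in $\cT(\OO_L)$ from $z$ to $x_0$. Since $\rho(x)=0$, we can do so in such a way that $x_0$ reduces to a point of $S^G(k)$. Then
\[ \gamma\mapsto\gamma(x_0)x_0^{-1}=z\,\gamma(z)^{-1} \]
is a cocycle with values in the kernel of $\cT(\OO_L)\to T(k)$. This kernel is uniquely $n$-divisible, so the cocycle is a coboundary. After moving one more factor, both $x_0$ and $z$ are fixed by $G$. For $\chi\in X^G$ we then have $\chi(z)\in F^\times$, and so $\val(x)(\chi)=\ord\chi(z)\in\Z$.

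Thus $\val(\ker\rho)\subset\Hom(X^G,\Z)$. Since $\val(\ker\rho)$ has index at most $|Q|$ in $V$, the bound on the covolume follows.
\end{proof}

\begin{thm}\label{localtame}
Let $A$ be an abelian variety of dimension $g$ over $K$, and let $v$ be a tame place. Let $u$ and $t$ be the invariants of $A_F$ defined above. Then
\[ |\Phi(A_F)|\le\left(\frac{4\pi c_v}{u}\right)^{u}\left(\frac{2\pi\ee\,\mu_v}{t}\right)^{t}. \]
In particular, $|\Phi_v(k_v)|$ is $\big(g,\,2\pi\ee(c_v+\mu_v)\big)$-bounded.
\end{thm}
\begin{proof}
For a tame, principally polarized abelian variety over $F$, Lemmas~\ref{kernel} and~\ref{image} bound the order of the component group by $|H^1(G,Y)|^2P_B(1)\det Y^G$. Since $\det Y^G=[Y':Y^G]^2\det Y'$, Lemma~\ref{lattice} shows that this number equals $P(1)\det Y'$.

We apply this to $Z_F$. Let $P$ now denote the polynomial of $A_F$. The polynomial of $Z_F$ is $P^8$, and the lattice $Y_v'$ has rank $8t$. By \eqref{eight} and Lemma~\ref{moment},
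\[ |\Phi(A_F)|^8\le P(1)^8\det Y_v'\le P(1)^8\left(\frac{2\pi\ee\,I(Y_v)}{8t}\right)^{8t}. \]
Take eighth roots and use Lemma~\ref{conductor}. The last assertion holds because $\Phi_v(k_v)\subset\Phi(A_F)$, $u+t\le g$ and $4\pi<2\pi\ee$.
\end{proof}

\section{Component groups at wild places}\label{wild}

At a wild place we settle for a bound that involves the degree $n_v=[L:F]$. This is enough because the wild places lie above a few small primes.

\begin{lemma}\label{localwild}
For every finite place $v$, there is a $(g,2\pi\ee\,\mu_v)$-bounded number $N_v$ such that
\[ |\Phi_v(k_v)|\le n_v^{4gd_v}N_v . \]
\end{lemma}
\begin{proof}
Write $n=n_v$. The kernel of $\Phi(A_F)\to\Phi(A_L)$ is killed by $n$ \cite[Theorem 1]{ELL}. Therefore
\[ |\Phi_v(k_v)|\le|\Phi_v(k_v)[n]|\cdot|\Phi(A_L)| . \]
By Lang's theorem and Hensel's lemma, $\Phi_v(k_v)$ is a quotient of $A(K_v)$. The group $A(K_v)$ has a subgroup of finite index isomorphic to $\Z_p^{gd_v}$. Hence
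\[ |\Phi_v(k_v)[n]|=|\Phi_v(k_v)/n\Phi_v(k_v)|\le|A(K_v)/nA(K_v)|\le n^{gd_v}\,|A(K_v)[n]|\le n^{gd_v+2g}. \]
Let $\tau\le g$ be the toric rank of $A_L$, so that $Y_v$ has rank $8\tau$. By \eqref{stablephi}, \eqref{eight} and Lemma~\ref{moment}(a),
\[ |\Phi(A_L)|=n^\tau(\det Y_v)^{1/8}\le n^g\,(2\pi\ee\,\mu_v/\tau)^\tau . \]
Take $N_v=\max\big(1,(2\pi\ee\,\mu_v/\tau)^\tau\big)$.
\end{proof}

\begin{lemma}\label{wildsum}
We have $\displaystyle\sum_{v\ \mathrm{wild}}4gd_v\log n_v\le121\,dg^3$.
\end{lemma}
\begin{proof}
By \cite{SZ}, the integer $n_v$ divides Minkowski's number $\prod_\ell\ell^{\,b_\ell}$, where $\ell$ runs over the primes and
\[ b_\ell=\sum_{j\ge0}\left\lfloor\frac{2g}{\ell^j(\ell-1)}\right\rfloor\le\frac{2g\ell}{(\ell-1)^2}\le\frac{8g}\ell . \]
Let $x=2g+1$. Then $b_\ell=0$ for $\ell>x$, so every wild place lies above a prime $p\le x$. By \cite{RS}, there are at most $1.26\,x/\log x$ such primes, and $\sum_{\ell\le x}(\log\ell)/\ell<\log x$. In particular $\log n_v\le8g\log x$. As $\sum_{v\mid p}d_v=d$ and $x\le3g$, the sum in the statement is at most
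\[ 4gd\cdot\frac{1.26\,x}{\log x}\cdot8g\log x\le121\,dg^3. \qedhere \]
\end{proof}

\section{Jacobians and the Artin conductor}\label{jacobians}

Let $C$ be a smooth, projective, geometrically connected curve of genus $g\ge2$ over $K$. Let $A$ be its Jacobian, and let $\cX$ be its minimal proper regular model over $\OO_K$. Let $\omega$ be the relative dualizing sheaf of $\cX$. For a finite place $v$, let $\cX_k$ be the geometric fiber at $v$, and put
\[ \delta_v=\chi(\cX_k)-(2-2g)+\mathrm{Sw}_v . \]
Here $\chi$ is the $\ell$-adic Euler characteristic, and $\mathrm{Sw}_v\ge0$ is the Swan conductor of $H^1(C_{\overline K},\Q_\ell)$ at $v$, for a prime $\ell\ne p$. Thus $-\delta_v$ is the Artin conductor of $\cX$ at $v$. We show that $\delta_v$ can serve as the local term at every place, tame or wild. The count of $(-2)$-curves in the next proof is in the style of Artin and Winters \cite{AW}.

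\begin{lemma}\label{localjac}
The number $|\Phi(A_F)|$ is $(8g,2\delta_v)$-bounded.
\end{lemma}
\begin{proof}
We work on $\cX\otimes\OO_F$, which is again minimal and regular. Write $\cX_k=\sum_{i=1}^Nm_i\Gamma_i$. By Raynaud's theorem \cite[\S9.6, Theorem 1]{BLR}, the group $\Phi(A_F)$ is the torsion subgroup of the cokernel of the matrix $(-\Gamma_i\cdot\Gamma_j)$. We may therefore assume that $N\ge2$. The matrix has rank $N-1$, and its proper principal submatrices are positive definite. So $|\Phi(A_F)|$ is at most any principal minor of size $N-1$.

Put $s_i=-\Gamma_i^2>0$ and $\kappa_i=\omega\cdot\Gamma_i$. Adjunction and minimality give
\[ \kappa_i=2p_a(\Gamma_i)-2+s_i\ge0,\qquad\sum_im_i\kappa_i=2g-2 . \]

We first show that $\sum_is_i\le2\delta_v$. Let $D=\sum_i\Gamma_i$. Let $a$ and $b$ be the abelian and toric ranks of $\mathrm{Pic}^0(D)$. Then $a\le\sum_ip_a(\Gamma_i)$ and $\chi(\cX_k)=N+1-2a-b$. Also $a+b\le p_a(D)\le g$, since $2p_a(D)-2=D^2+\sum_i\kappa_i\le2g-2$. It follows that
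\[ \delta_v\ge N-1+2g-2a-b\ge N-1+g-a . \]
On the other hand,
\[ \sum_is_i=\sum_i\kappa_i+2N-2\sum_ip_a(\Gamma_i)\le2(N-1+g-a). \]
This proves the claim.

Let $J=\{i:\kappa_i>0\}$. Then $1\le|J|\le2g-2$. The components $\Gamma_i$ with $i\notin J$ are smooth rational curves with $s_i=2$. Call a connected component of their union a \emph{block}. Each block is negative definite, so it is of type $A$, $D$ or $E$. For a block with $r$ curves, the corresponding principal minor is at most $r+1$, and hence at most $2r$, which is the sum of its $s_i$.

Since $\cX_k$ is connected, every block meets some $\Gamma_i$ with $i\in J$. The number of other components that meet such a $\Gamma_i$ is at most
\[ \sum_{j\ne i}m_j\,\Gamma_j\cdot\Gamma_i=m_is_i\le m_i(\kappa_i+2)\le3m_i\kappa_i . \]
So there are at most $6g-6$ blocks.

Now delete the row and column of one index $i_0\in J$. By Fischer's inequality, the determinant of a positive definite matrix is at most the product of the determinants of its diagonal blocks. So our minor is at most the product of the $s_i$ for $i\in J\setminus\{i_0\}$ and of the minors of the blocks. There are fewer than $8g$ factors, and their sum is at most $\sum_is_i\le2\delta_v$.
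\end{proof}

Give $\omega$ the Arakelov metric. Faltings \cite{Fal} proved that $\omega\cdot\omega\ge0$ when $\cX$ is semistable. The extension to the general case is standard, and we include it for completeness.

\begin{lemma}\label{positive}
We have $\omega\cdot\omega\ge0$.
\end{lemma}
\begin{proof}
Choose $K'/K$ over which $C$ is semistable. Let $\cX'$ be the minimal regular model over $\OO_{K'}$, with dualizing sheaf $\omega'$. Let $\widetilde\cX$ be the normalization of $\cX\otimes\OO_{K'}$, and let $\mathcal W$ be a regular model that dominates both $\cX'$ and $\widetilde\cX$.

For large $m$, the sheaf $\omega'^{\otimes m}$ is generated by its global sections. Each such section is a regular $m$-canonical form on $\mathcal W$, and hence at every codimension one point of $\widetilde\cX$. At these points the dualizing sheaf of $\widetilde\cX$ is contained in the pullback of $\omega$, by duality for the normalization map. As $\widetilde\cX$ is normal, our section is a global section of the pullback of $\omega^{\otimes m}$. Consequently, after pulling back to $\mathcal W$, we have $\omega=\omega'+E$ with $E$ an effective vertical divisor. Both $\omega$ and $\omega'$ have nonnegative degree on every vertical curve. Therefore
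\[ [K':K]\,(\omega\cdot\omega)=\omega'\cdot\omega'+E\cdot(\omega+\omega')\ge0 . \qedhere \]
\end{proof}

\begin{lemma}\label{noether}
We have $\sum_v\delta_v\log q_v\le12\,d\,h(A/K)$.
\end{lemma}
\begin{proof}
The arithmetic Noether formula states that
\[ 12\,\adeg\det R\Gamma(\cX,\omega)=\omega\cdot\omega+\sum_v\delta_v\log q_v+\sum_{\iota\colon K\to\CC}\big(\delta_{\mathrm{Fal}}(C_\iota)-4g\log2\pi\big). \]
Here the determinant carries the metric used to define $h$, and $\delta_{\mathrm{Fal}}$ is Faltings' delta invariant. For semistable $\cX$ the formula is due to Faltings \cite{Fal} and Moret-Bailly \cite{MB}. It comes from taking degrees in the Mumford--Deligne isomorphism. Saito \cite[Theorem 1]{Sai} proved that this isomorphism has order $\delta_v$ at $v$ on any proper regular model, so the formula holds in general.

By \cite[Theorem 3.1]{LLR}, the kernel and cokernel of $H^1(\cX,\OO_\cX)\to\Lie\cA$ have the same length at each finite place. Together with duality, this identifies $\det R\Gamma(\cX,\omega)$ with $\omega_\cA$. Wilms \cite{Wil} proved that $\delta_{\mathrm{Fal}}>-2g\log(2\pi^4)$ for every compact Riemann surface of genus $g$. Using Lemma~\ref{positive}, we get
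\[ \sum_v\delta_v\log q_v\le12\,\adeg\omega_\cA+dg\big(4\log2\pi+2\log(2\pi^4)\big). \]
Finally, $4\log2\pi+2\log(2\pi^4)=12\log(\pi\sqrt2)$.
\end{proof}

\section{Comparison of the Tamagawa product and the height}\label{comparison}

It remains to add up the local inequalities.

\begin{proof}[Proof of Theorem~\ref{main}]
At a tame place let $N_v=|\Phi_v(k_v)|$, and at a wild place let $N_v$ be as in Lemma~\ref{localwild}. By Theorem~\ref{localtame} and Lemma~\ref{localwild}, each $N_v$ is $(g,s_v)$-bounded with $s_v=2\pi\ee(c_v+\mu_v)$. Lemma~\ref{height} gives
\[ \sum_vs_v\log q_v\le2\pi\ee\,d\,h(A/K)\le gd\cdot2\pi\ee\,\eta . \]
Apply Lemma~\ref{sum} with $r=g$ and $y=2\pi\ee\,\eta$. Since $6\pi\ee<52$, we obtain
\[ \sum_v\log N_v\le52\,gd\,\frac\eta{\log\eta}. \]
If there are no wild places, the left side equals $\log\Tam(A/K)$. This proves (b). In general, Lemmas~\ref{localwild} and~\ref{wildsum} show that $\log\Tam(A/K)$ exceeds the left side by at most $121\,dg^3$. This proves (a).

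For (c), Lemma~\ref{localjac} shows that $|\Phi_v(k_v)|$ is $(8g,2\delta_v)$-bounded at every place. Lemma~\ref{noether} gives $\sum_v2\delta_v\log q_v\le8gd\cdot3\eta$. Apply Lemma~\ref{sum} with $r=8g$ and $y=3\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
If we use the last assertion of Lemma~\ref{sum} in the previous proof, we get
\[ \log\Tam(A/K)\le\big(2\pi+o(1)\big)\,gd\,\frac{\eta}{\log\eta}+121\,dg^3\qquad(\eta\to\infty). \]
For large $h$ we have $g\eta=h$, and $\log\eta\sim\log h$ because $g$ is fixed. This gives the upper bound.

For the lower bound, let $b$ be the product of the first $m$ primes that split completely in $K$. These primes have positive density, so $\log b\sim m\log m$. Consider the elliptic curve
\[ E\colon y^2+xy+by=x^3,\qquad c_4(E)=1-24b,\qquad\Delta(E)=b^3(1-27b). \]
The integers $c_4(E)$ and $\Delta(E)$ are coprime. So $E$ is semistable, and its $j$-invariant has logarithmic Weil height $4\log b+O(1)$. For a semistable elliptic curve, this height differs from $12\,h(E/K)$ by a logarithmic error \cite[Proposition 2.1]{Sil}. Hence $h(E/K)\sim\frac13m\log m$.

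At each of the $dm$ places of $K$ dividing $b$, the reduction of $E$ is the split nodal cubic $y^2+xy=x^3$, and $\Delta(E)$ has valuation $3$. So $\Tam(E/K)\ge3^{dm}$. For $A=E^g$ we conclude that
\[ \log\Tam(A/K)\ge gdm\log3,\qquad\frac{dh}{\log h}\sim\frac{gdm}3 . \]
Let $m\to\infty$.
\end{proof}

\begin{corollary}\label{epsilon}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$, depending only on $\varepsilon$, with the following properties. Let $A$ be an abelian variety of dimension $g$ over a number field $K$ of degree $d$.
\begin{enumerate}[\upshape (a)]
\item We have $\Tam(A/K)\le\exp(C_\varepsilon\,dg^3)\,H(A/K)^\varepsilon$.
\item Suppose that $A$ is tame at every finite place, or is the Jacobian of a curve of genus at least $2$. If $h(A/K)\ge C_\varepsilon\,g$, then $\Tam(A/K)\le H(A/K)^\varepsilon$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\eta_0=\max(4,\exp(72/\varepsilon))$. If $\eta\ge\eta_0$, then $gd\eta=\log H(A/K)$, and the main terms in Theorem~\ref{main} are at most $\varepsilon\log H(A/K)$. If $\eta<\eta_0$, they are at most $72\,\eta_0\,gd$. Take $C_\varepsilon=72\,\eta_0+121$.
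\end{proof}

\begin{remark}
The hypothesis that $h(A/K)/g$ is large cannot be dropped from Corollary~\ref{epsilon}(b). Fix a semistable elliptic curve $E$ over $K$ with $\Tam(E/K)>1$. The heights of the powers $E^g$ tend to infinity, while $\log\Tam(E^g/K)/\log H(E^g/K)$ is a positive constant.
\end{remark}

\end{document}
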